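# The Least Manipulable Voting Rules with Four or More Alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** How few preference profiles can be manipulable under a voting rule? Kelly asked this in 1988, and for several basic classes of rules the answer has been known only with two agents or three alternatives. We treat any number $m\ge4$ of alternatives. For every number $n$ of agents, the minimum over nondictatorial surjective rules is $(n-1)(m!/2-1)+1$, as Fristrup and Keiding conjectured. For all large $n$ we also find the exact minimum in two anonymous classes. Among Pareto optimal rules, it is attained precisely by unanimity voting against a status quo. Among unanimous rules, it is exponentially smaller and is attained by majority voting between two fixed alternatives with a unanimous override.

## 1. Introduction

A voting rule with at least three outcomes and no dictator can be manipulated (Gibbard, 1973; Satterthwaite, 1975). A designer may still want manipulation to be as rare as possible. Kelly (1988) turned this into a counting problem: in a given class of rules, what is the smallest number of profiles at which some agent gains by misreporting?

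Fristrup and Keiding (1998) solved the problem for nondictatorial surjective rules with two agents. They conjectured that for larger societies the minimum is $(n-1)(m!/2-1)+1$. Maus, Peters and Storcken (2007a) proved this bound for unanimous rules. Without unanimity, they found the minimum only for three alternatives.

The best nondictatorial rules are almost dictatorships, so it is natural to require anonymity. Maus, Peters and Storcken (2007b) found the minimum for anonymous unanimous rules and for anonymous Pareto optimal rules, again only for three alternatives. The two minima coincide in that case.

We address all three problems for $m\ge4$. We prove the conjecture for every $n$, and we determine the minimum for every size of the range (Theorem 1). We solve the two anonymous problems exactly for all sufficiently large $n$ (Theorems 2 and 3). The threshold on $n$ depends on $m$, and we do not treat smaller anonymous electorates.

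The proofs compare the sets of outcomes that a single agent can reach by changing his report. Roughly, a rule with few manipulable profiles must follow a rigid pattern on most of its domain. A departure from that pattern creates more manipulable profiles than it removes.

### Illustrative Example

Take four alternatives. With three agents there are $24^3=13{,}824$ profiles. A nondictatorial surjective rule is manipulable at 23 or more of them, and 23 is attainable. If one alternative is never chosen, the minimum for three outcomes is 21.

Now take many agents. One anonymous rule keeps a status quo unless everybody prefers some other alternative to it. Manipulation is possible only when two alternatives both beat the status quo, which happens at about $3\cdot8^n$ profiles. No anonymous Pareto optimal rule does better.

A second rule holds a majority vote between two fixed alternatives, unless everybody ranks the same alternative first. It is manipulable at about $2n\cdot6^n$ profiles. No anonymous unanimous rule does better.

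Section 2 gives the model and Section 3 the results. Section 4 compares them with earlier bounds, and Section 5 concludes. The lower bounds are proved in the appendix.

## 2. Model

There are $n\ge2$ agents and a set $A$ of $m\ge4$ alternatives. A **ranking** is a strict linear order on $A$, and a **profile** $P$ lists one ranking for each agent. Throughout,
$$L=m!,\qquad \ell=(m-1)!.$$

A **rule** $f$ maps profiles to alternatives. The elements of its range are its **outcomes**. A profile $P$ is **manipulable** if some agent $i$ has a ranking $P_i'$ with $f(P_i',P_{-i})\mathrel{P_i}f(P)$. We write $M(f)$ for the set of manipulable profiles. A rule is

- **dictatorial** if some agent always obtains his best alternative in the range;
- **anonymous** if rearranging the agents never changes the outcome;
- **unanimous** if it chooses $x$ whenever all agents rank $x$ first;
- **Pareto optimal** if it never chooses an alternative to which all agents prefer some other alternative.

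### 2.1. Rules

*Almost dictatorial rules.* Fix $K\subseteq A$ with $|K|\ge3$. Agent 1 obtains his best alternative $x$ in $K$, except at one profile $P^*$. There the outcome is his second best alternative $y$ in $K$, and all other agents prefer $y$ to $x$.

*Binary rules with one exception.* Choose $b$ if all agents prefer $b$ to $a$, and choose $a$ otherwise. The exception is one profile $P^*$ at which all agents rank $c$ above $b$ above $a$. There, choose $c$.

*Status quo rules.* Fix $a$, and let $B(P)$ be the set of alternatives that all agents prefer to $a$. Choose $a$ if $B(P)=\emptyset$, and a Pareto optimal member of $B(P)$ otherwise. These rules are Pareto optimal, and anonymous ones exist.

Let $X_a$ be the set of profiles at which $B(P)$ is nonempty and the agents disagree about its best element. Put $V_n=|X_a|$.

*Quota rules with override.* For $0\le s\le n$, the **quota rule** $g$ chooses $b$ if more than $s$ agents prefer $b$ to $a$, and chooses $a$ otherwise. Its **override version** chooses $c\notin\{a,b\}$ when all agents rank $c$ first, and follows $g$ elsewhere. This version is anonymous, and it is unanimous if $s<n$.

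Let $X_g$ be the set of profiles at which exactly $n-1$ agents rank some $c\notin\{a,b\}$ first and the remaining agent prefers $c$ to $g(P)$.

## 3. Results

Define
$$T_n=(n-1)\left(\frac L2-1\right)+1,\qquad S_n=n\left(\frac L3-1\right),$$
$$p_n=2^{1-n}\binom{n-1}{\lfloor (n-1)/2\rfloor},\qquad W_n=(m-2)\,n\,\ell^{\,n-1}\left(\frac L2-\ell-\frac L6\,p_n\right).$$
Note that $S_n<T_n$ when $n\ge3$. We first count the manipulable profiles of the rules above.

**Proposition 1.**

1. *An almost dictatorial rule has $T_n$ manipulable profiles.*
2. *A binary rule with one exception has $S_n$ manipulable profiles.*
3. *A status quo rule has $M(f)=X_a$. Moreover, $V_n\le\binom{m-1}2(L/3)^n$, and the ratio of the two sides tends to 1.*
4. *For $n\ge3$, the override version of $g$ has $M(f)=X_g$, and*
$$|X_g|=(m-2)\,n\,\ell^{\,n-1}\left(\frac L2-\ell-\frac L6\,2^{1-n}\binom{n-1}{s}\right).$$
*The minimum over $s$ is $W_n$, attained by the majority quota $s=\lfloor(n-1)/2\rfloor$.*

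*Proof.* (1) Agent 1 can manipulate only at $P^*$. Another agent can manipulate exactly when the profile differs from $P^*$ only in his ranking and he prefers $y$ to $x$.

(2) An agent can manipulate exactly when the profile differs from $P^*$ only in his ranking and $c$ is his best alternative in $\{a,b,c\}$.

(3) At a profile in $X_a$, some agent prefers some $y\in B(P)$ to the outcome. He obtains $y$ by ranking $y$ first and $a$ second. Conversely, any report yields $a$, a member of $B(P)$, or an alternative that the agent ranks below $a$. So no other profile is manipulable.

Profiles in $X_a$ have $|B(P)|\ge2$, and a given pair lies in $B(P)$ at $(L/3)^n$ profiles. Among these, only $O((L/4)^n)$ have $|B(P)|\ge3$ or lie outside $X_a$.

(4) Since $g$ is not manipulable, an agent can gain only by completing a unanimous vote for some $c\notin\{a,b\}$. Fix $c$ and the agent. The others rank $c$ first in $\ell^{n-1}$ ways. In a fraction $2^{1-n}\binom{n-1}s$ of these cases he decides between $a$ and $b$, and $L/3-\ell$ of his rankings allow a gain. In the remaining cases, $L/2-\ell$ of his rankings do. ∎

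### Nondictatorial rules

**Theorem 1.** *Let $m\ge4$, $n\ge2$ and $3\le k\le m$. Among nondictatorial rules with exactly $k$ outcomes, the minimum of $|M(f)|$ is $S_n$ if $k=3$ and $n\ge3$. It is $T_n$ in every other case.*

The case $k=m$ is the conjecture of Fristrup and Keiding.

**Corollary 1.** *For $m\ge4$ and $n\ge2$, the minimum number of manipulable profiles of a nondictatorial surjective rule is $(n-1)(m!/2-1)+1$.*

### Anonymous Pareto optimal rules

**Theorem 2.** *For each $m\ge4$ and all sufficiently large $n$, every anonymous Pareto optimal rule has at least $V_n$ manipulable profiles. Equality holds if and only if it is a status quo rule.*

### Anonymous unanimous rules

**Theorem 3.** *For each $m\ge4$ and all sufficiently large $n$, every anonymous unanimous rule has at least $W_n$ manipulable profiles. Majority voting with override attains this bound.*

## 4. Comparison with Earlier Bounds

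### 4.1. Three alternatives

With three alternatives, strengthening unanimity to Pareto optimality costs an anonymous rule nothing (Maus, Peters and Storcken, 2007b). Proposition 1 and Theorems 2 and 3 show that this is special to $m=3$.

**Corollary 2.** *Fix $m\ge4$. As $n$ grows, the minimum for anonymous Pareto optimal rules exceeds the minimum for anonymous unanimous rules by a factor of order $(m/3)^n/n$.*

The reason is that Pareto optimality forces a conflict whenever everybody prefers two given alternatives to the status quo. A third of all rankings have this property. Unanimity binds only when everybody ranks the same alternative first, which a fraction $1/m$ of the rankings do.

### 4.2. Other classes of rules

Unanimous rules are surjective. For $m\ge4$, Corollary 1 therefore contains the lower bound of Maus, Peters and Storcken (2007a), as well as the two-agent bound of Fristrup and Keiding (1998). Our proofs use neither result.

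Maus, Peters and Storcken (2007c) treat anonymous surjective rules, which need not be unanimous. Their paper (2007d) treats anonymous surjective rules that use only the agents' top choices, and shows that unanimity rules with a status quo are optimal there. Theorems 2 and 3 place no restriction on the information a rule uses.

## 5. Conclusion

With four or more alternatives, the minimum number of manipulable profiles depends sharply on the class of rules. It is linear in $n$ for nondictatorial rules. For anonymous rules it has order $n((m-1)!)^n$ under unanimity and $(m!/3)^n$ under Pareto optimality.

The first three constructions of Section 2.1 come from the work on minimal manipulability cited above. Arguing through sets of attainable outcomes follows Barberà and Peleg (1990).

Quantitative Gibbard–Satterthwaite theorems bound the fraction of manipulable profiles in terms of a rule's distance from the nonmanipulable rules (Friedgut, Kalai, Keller and Nisan, 2011; Isaksson, Kindler and Mossel, 2012; Mossel and Rácz, 2015). They do not identify exact minima. Our anonymous proofs share with the last two papers the idea of following paths of profiles until a manipulation appears.

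The anonymous minima for small electorates remain open, as does a description of all minimizers in Theorem 3.

## References

Barberà, S. and Peleg, B. (1990). Strategy-proof voting schemes with continuous preferences. *Social Choice and Welfare* 7.

Cover, T. and Thomas, J. (2006). *Elements of Information Theory*, 2nd edition. Wiley.

Friedgut, E., Kalai, G., Keller, N. and Nisan, N. (2011). A quantitative version of the Gibbard–Satterthwaite theorem for three alternatives. *SIAM Journal on Computing* 40.

Fristrup, P. and Keiding, H. (1998). Minimal manipulability and interjacency for two-person social choice functions. *Social Choice and Welfare* 15.

Gibbard, A. (1973). Manipulation of voting schemes: a general result. *Econometrica* 41.

Isaksson, M., Kindler, G. and Mossel, E. (2012). The geometry of manipulation: a quantitative proof of the Gibbard–Satterthwaite theorem. *Combinatorica* 32.

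Kelly, J. S. (1988). Minimal manipulability and local strategy-proofness. *Social Choice and Welfare* 5.

Maus, S., Peters, H. and Storcken, T. (2007a). Minimal manipulability: unanimity and nondictatorship. *Journal of Mathematical Economics* 43.

Maus, S., Peters, H. and Storcken, T. (2007b). Minimal manipulability: anonymity and unanimity. *Social Choice and Welfare* 29.

Maus, S., Peters, H. and Storcken, T. (2007c). Minimally manipulable anonymous social choice functions. *Mathematical Social Sciences* 53.

Maus, S., Peters, H. and Storcken, T. (2007d). Anonymous voting and minimal manipulability. *Journal of Economic Theory* 135.

Mossel, E. and Rácz, M. (2015). A quantitative Gibbard–Satterthwaite theorem without neutrality. *Combinatorica* 35.

Satterthwaite, M. (1975). Strategy-proofness and Arrow's conditions. *Journal of Economic Theory* 10.

## Appendix: Proofs

Proposition 1 shows that all the bounds are attained, so we prove the lower bounds. Write $M=M(f)$.

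An **$i$-line** is a set of $L$ profiles in which only agent $i$'s ranking varies. Its **options** are the outcomes of $f$ on it. Agent $i$ can manipulate at $P$ exactly when $f(P)$ is not his best option on the $i$-line through $P$.

A **plane** is defined in the same way, with two agents varying. A **slice of agent $i$** consists of all profiles with a given ranking for $i$. We regard $f$ on a plane or slice as a rule for the agents who vary. A line or plane is **clean** if it is disjoint from $M$. A rule is **simple** if it is dictatorial or has at most two outcomes.

### A.1. Two agents

**Lemma 1.** *If $n=2$ and $|M|<L/2$, then $f$ is simple.*

*Proof.* Suppose that $f$ is not simple. Let $K$ be its range and $k=|K|\ge3$. Row $R$ is the line on which agent 1 reports $R$, and column $Q$ is the line on which agent 2 reports $Q$. More than half of the rows are clean, and so are more than half of the columns. We use two facts, and their analogues with rows and columns exchanged.

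- **(a)** If row $R$ is clean, then $f(R,Q)$ is both the $Q$-best option of row $R$ and the $R$-best option of column $Q$.
- **(b)** If all clean rows have the same outcome $x$ in some column, that column is constant. Indeed, for each $y\ne x$ some clean row ranks $y$ above $x$, so $y$ is not an option of the column by (a).

If all clean rows had the same option set, (a) and (b) would make agent 2 a dictator. So the clean rows have at least two different option sets, and so do the clean columns. Let $K_1$ be the union of the option sets of clean rows, and $K_2$ the union for clean columns.

**Step 1: a clean row with at least two options has option set $K_1$.** Let $R'$ be a clean row whose option set $O$ has size $t\ge2$. Let $y'$ be the $R'$-worst element of $O$, and suppose that $x\in K_1\setminus O$.

For $y\in O$, call a column a *$y$-column* if it ranks $x$ first in $K$ and $y$ first in $O$. There are $L/(kt)$ such columns. By (a), each has both $x$ and $y$ as options, and a $y'$-column has no option in $O\setminus\{y'\}$.

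Call a row an *$x$-row* if the set of elements of $K$ that it ranks above $x$ is nonempty and contained in $O\setminus\{y'\}$. There are $L/(k-t+1)-L/k$ such rows.

In an $x$-row $R$, agent 1's best option in each $y'$-column is $x$. So either all these profiles are manipulable, or $x$ is an option of row $R$. In the latter case, let $y$ be the $R$-best element of $K$. In each $y$-column, agent 1's best option is $y$ and agent 2's is $x$, so the profile is manipulable. Hence the $x$-rows contain at least
$$\frac{L^2(t-1)}{k^2\,t\,(k-t+1)}\ \ge\ \frac{L^2}{2k^2(k-1)}$$
manipulable profiles.

The right side is at least $L/2$ unless $m=k=4$. In that case the left side equals $12=L/2$ for $t=3$, and it equals 6 for $t=2$. For $t=2$, let $z$ be the alternative outside $O\cup\{x\}$.

- If $z\in K_1$, the $z$-rows supply six more manipulable profiles.
- If $z\notin K_1$, then $z$ is still an option of some column. By (a), none of the six rows that rank $z$ first is clean, which again supplies six more.

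Every case contradicts $|M|<L/2$. The same statement holds for columns.

**Step 2: $K_1$ and $K_2$ are the same pair.** By Step 1, some clean row and some clean column are constant. Every row meets every column, so all constant rows and columns have the same outcome $a$. Thus the option sets of clean rows are exactly $\{a\}$ and $K_1$, and those of clean columns are exactly $\{a\}$ and $K_2$. By (b), every column that ranks $a$ first in $K_1$ is constant with outcome $a$. The same holds for rows and $K_2$.

Suppose that $x\in K_2\setminus K_1$. The $L/|K_2|$ rows that rank $x$ first in $K_2$ have $x$ as an option. In each of them, agent 2 can manipulate whenever he ranks $x$ first and $a$ second in $K_1\cup\{x\}$. Therefore
$$|M|\ge\frac{L}{|K_2|}\cdot\frac{L}{|K_1|(|K_1|+1)}\ge\frac{L^2}{m^2(m-1)}\ge\frac L2,$$
a contradiction. By symmetry, $K_1=K_2$. Call this set $H$, and let $h=|H|\ge2$.

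Fix a clean column with option set $H$, and let $b$ be its best element of $H$. A clean constant row ranks $a$ first in $H$. A clean row with option set $H$ ranks $b$ first in $H$. It ranks $a$ last in $H$, because $a$ is an option of every column. So $b\ne a$, and the fraction of clean rows is at most
$$\frac1h+\frac1{h(h-1)}=\frac1{h-1}.$$
This forces $h=2$, so $H=\{a,b\}$.

**Step 3: a third outcome is too costly.** All rows and columns that rank $a$ above $b$ are constant with outcome $a$. Let $E\neq\emptyset$ be the set of profiles with outcomes outside $\{a,b\}$.

A row with an option $x\notin\{a,b\}$ has $L/6$ manipulable profiles, in the columns that rank $x$ above $a$ above $b$. The same holds for columns, and all these profiles are distinct. If $|E|\ge2$, then $E$ meets at least three lines, so $|M|\ge L/2$.

If $|E|=1$, let $x$ be the exceptional outcome. Each of the two lines through $E$ has at least $L/3-1$ other profiles at which the varying agent prefers $x$ to both $a$ and $b$. So $|M|\ge2(L/3-1)\ge L/2$. Both cases give a contradiction. ∎

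### A.2. Proof of Theorem 1

Lemma 1 covers $n=2$. For $n\ge3$ we prove the following by induction.

*If $f$ is not simple and $|M|<T_n$, then $f$ has exactly three outcomes and $|M|\ge S_n$.*

A non-simple slice contains at least $L/2$ manipulable profiles if $n=3$, and at least $S_{n-1}$ if $n\ge4$. Twice this number is at least $T_n$. Hence **each agent has at most one non-simple slice**.

**Case 1: some slice is dictatorial with at least three outcomes.** Let it be a slice of agent $i$, with dictator $j$ and range $K$. Let $g$ be the $n$-agent dictatorship of $j$ on $K$.

For $r\notin\{i,j\}$, every slice of $r$ contains a $j$-line on which $f=g$. If such a slice is simple, it is therefore dictatorial with dictator $j$ and range $K$. So $f=g$ on all but at most one slice of $r$. Starting from one of these slices gives the same conclusion for $i$. Consequently, the nonempty set $E=\{P:f(P)\ne g(P)\}$ lies in a single $j$-line.

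For $P\in E$ and $r\ne j$, every other profile on the $r$-line through $P$ has outcome $g(P)$. At $L/2-1$ or more of them, agent $r$ prefers $f(P)$. This gives $|E|(n-1)(L/2-1)$ distinct manipulable profiles off the $j$-line, which is at least $T_n$ if $|E|\ge2$.

If $E=\{P\}$, the $j$-line supplies one more. It is $P$ itself when $f(P)\in K$. Otherwise it is any other profile on that line at which $j$ ranks $f(P)$ first. So $|M|\ge T_n$, and Case 1 cannot occur.

**Case 2: no slice is dictatorial with at least three outcomes.** Call a slice **narrow** if it has at most two outcomes. Each agent has at most one slice that is not narrow.

A plane with three or more outcomes is not simple. Otherwise it would have a dictator, and no slice of its other varying agent would be narrow. By Lemma 1, such a plane contains at least $L/2$ manipulable profiles.

**Fact 1.** *Every clean line lies in a plane with at most two outcomes. In particular, it has at most two options.*

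The $n-1$ planes through the line are disjoint off the line. If each had three or more outcomes, then $|M|\ge(n-1)L/2\ge T_n$.

**Fact 2.** *Let $f(P)=c$, and suppose that for every $j\ne i$ the $j$-line through $P$ has at most two options. Then there is a profile $P'$ on a clean $i$-line with $P'_i=P_i$ and $f(P')=c$.*

On each of these $j$-lines, choose $L/2-1$ profiles other than $P$ at which $c$ is $j$'s best option. Together with $P$, this gives $T_n$ profiles on distinct $i$-lines. One of those $i$-lines is clean. The chosen profile on it is either $P$ or a non-manipulable profile at which $c$ is some agent's best option. Either way, its outcome is $c$.

**Fact 3.** *If $c$ is an outcome of a narrow slice, then for every agent $j$ it is an option of some clean $j$-line.*

Let the slice belong to agent $i$. Fact 2 gives a profile $P'$ in it, with outcome $c$, on a clean $i$-line. All lines through $P'$ have at most two options, by narrowness and Fact 1. Apply Fact 2 at $P'$ to agent $j$.

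**Fact 4.** *The narrow slices together have at most two outcomes.*

Suppose that $a,b,c$ all occur in narrow slices. For a pair $\{x,y\}\subset\{a,b,c\}$, say that agent $i$ *misses* it if no slice of $i$ has outcome set exactly $\{x,y\}$.

Suppose that some clean $i$-line has option $y$ but not $x$. There are at least two rankings with $x$ first and $y$ second, so one of them defines a narrow slice of $i$. This slice has outcome $y$ on that line, and it has outcome $x$ by Fact 3. Thus $i$ can miss $\{x,y\}$ only if every clean $i$-line having one of $x,y$ as an option has both. By Facts 1 and 3, each agent misses at most one of the three pairs.

If three agents do not all miss the same pair, Hall's theorem assigns them three different pairs that they do not miss. The corresponding slices intersect but have no common outcome, which is impossible. So all agents miss the same pair, say $\{a,b\}$.

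There is then a clean 1-line with options $a$ and $b$. Consider the plane through it in which agents 1 and $j$ vary. This plane meets the intersection of a slice of agent 1 with outcomes $\{a,c\}$ and a slice of agent $j$ with outcomes $\{b,c\}$. So it also has outcome $c$. This holds for every $j\ne1$, contradicting Fact 1. Fact 4 follows.

Now let $\{a,b\}$ contain all outcomes of narrow slices. A profile with another outcome lies in no narrow slice, and there is at most one such profile. Since $f$ is not simple, there is exactly one. Call its outcome $c$. On each of the $n$ lines through it, the varying agent prefers $c$ to both $a$ and $b$ at $L/3-1$ or more other profiles. So $f$ has three outcomes and $|M|\ge S_n$. ∎

### A.3. Anonymous rules with few manipulable profiles

From now on $m$ is fixed, $n$ is sufficiently large, $f$ is anonymous, and
$$|M|\le(0.35L)^n.$$
This inequality holds whenever $|M|\le V_n$ or $|M|\le W_n$. The letter $C$ denotes constants that depend only on $m$.

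A **base** is a list of $n-1$ rankings. It determines a line on which the last agent varies. For a profile or base $P$ with $r$ agents, let $\nu_P(R)$ count the agents with ranking $R$. The **weight** of $P$ is its number of distinct rearrangements:
$$w(P)=\frac{r!}{\prod_R\nu_P(R)!}\ \ge\ (r+1)^{-L}\prod_{R:\,\nu_P(R)>0}\left(\frac r{\nu_P(R)}\right)^{\nu_P(R)}.\tag{1}$$
The inequality is the standard bound on the size of a type class (Cover and Thomas, 2006, Theorem 11.1.3).

A **move** changes one agent's ranking from $R$ to $R'$. It multiplies the weight by $\nu_P(R)/(\nu_P(R')+1)$. Deleting an agent divides the weight by at most $n$, and adding an agent never lowers it.

Call a profile **heavy** if its weight exceeds $n^2|M|$, and a base **heavy** if its weight exceeds $n|M|$. Deleting an agent from a heavy profile gives a heavy base. Since $M$ is closed under rearrangement, every plane containing the line of a heavy base is clean.

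Call a profile or base **flat** if all its counts are at most $5n/(2L)$. By (1), flat profiles and bases are heavy. We use the following observation repeatedly.

> **(∗)** Suppose that $P$ is not flat, and take any set of $L/2$ rankings. A move from a most frequent ranking of $P$ to a least frequent ranking in that set multiplies the weight by at least $\frac{5n/(2L)}{2n/L+1}\ge\frac65$.

**Lemma 2.** *Let $X$ be a set of profiles or a set of bases, and let $Y$ be a set of profiles, both closed under rearrangement. Let $\lambda>0$. Suppose that for every $P\in X$ there are an integer $t\ge0$ and $P'\in Y$ with*
$$w(P')\ge\lambda(6/5)^t\,w(P),\qquad |\nu_{P'}(R)-\nu_P(R)|\le t+3\ \text{ for all }R.$$
*Then $|X|\le C|Y|/\lambda$.*

*Proof.* Assign one pair $(t,\nu_{P'})$ to each count vector occurring in $X$. A given pair is assigned to at most $(2t+7)^L$ count vectors. Summing their weights gives
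$$|X|\le\frac{|Y|}\lambda\sum_{t\ge0}(2t+7)^L(5/6)^t.\qquad∎$$

A base is **pivotal for $\{x,y\}$** if, on its line, the last agent always obtains the one of $x,y$ that he prefers. The **layer** $\Lambda(x,y,s)$ consists of the bases in which exactly $s$ agents prefer $y$ to $x$. A layer is **pivotal** if all its heavy bases are pivotal for $\{x,y\}$.

**Lemma 3.**

1. *If the line of a heavy base has distinct options $x$ and $y$, then the base is pivotal for $\{x,y\}$, and so is its layer for this pair.*
2. *A pivotal layer $\Lambda(x,y,s)$ contains at most $C|M|$ bases that are not pivotal for $\{x,y\}$.*

*Proof.* A clean plane is simple by Lemma 1. By anonymity, it can be dictatorial only if it is constant. So it has at most two outcomes. If they are $x$ and $y$, non-manipulability implies that the outcome depends only on how the two varying agents compare $x$ and $y$.

This has two consequences. First, the base in part 1 is pivotal. Second, suppose that two bases in a layer differ by one move, and that the plane containing their lines is clean. Then one is pivotal if and only if the other is.

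Split the rankings into two halves according to how they compare $x$ and $y$. A move within a half, between counts that differ by at least two, increases the weight. Such moves lead to a base whose counts within each half differ by at most one. Any two such bases in a layer are joined, up to rearrangement, by moves that preserve the weight. Thus the heavy bases of a layer are connected through heavy bases. This proves part 1.

For part 2, start from a non-pivotal base $Q_0$. As long as the base is not flat, apply (∗) within the half containing a most frequent ranking. The weights increase, so this ends at a flat base, which is pivotal.

Let $Q_t$ be the last non-pivotal base in the sequence. The plane containing the lines of $Q_t$ and $Q_{t+1}$ contains a manipulable profile $P'$. It arises from $Q_t$ by deleting an agent with a most frequent ranking and adding two agents. Hence
$$w(P')\ge w(Q_t)/L\ge(6/5)^t\,w(Q_0)/L.$$
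Lemma 2 applies with $Y=M$. ∎

Fix a profile $U$ whose counts differ by at most one, and put $a=f(U)$.

**Lemma 4.** *Every pivotal layer has the form $\Lambda(a,y,s)$, where $s$ is at least the number of agents who prefer $y$ to $a$ in $U$. In particular, $s\ge n/2-L$. For each $y$ there is at most one such $s$.*

*Proof.* Let $\Lambda(x,y,s)$ be pivotal, and let $u$ agents prefer $y$ to $x$ in $U$. Since $\Lambda(x,y,s)=\Lambda(y,x,n-1-s)$, we may name the two alternatives so that $s\ge u$.

Put $U_u=U$. Obtain $U_{j+1}$ from $U_j$ by exchanging $x$ and $y$ in the ranking of one agent who prefers $x$ to $y$. All counts remain at most $2\lceil n/L\rceil$. So these profiles are flat, and hence not manipulable.

Undoing an exchange keeps below $x$ every alternative that was below it. Non-manipulability therefore shows that $f(U_{j+1})=x$ implies $f(U_j)=x$.

The profiles $U_s$ and $U_{s+1}$ share a flat base in the layer. So $f(U_s)=x$ and $f(U_{s+1})=y$. It follows that $x=f(U)=a$, and that $s$ is the last index with outcome $a$. ∎

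Every heavy profile is joined to a rearrangement of $U$ by a **balancing path**. Move from a most frequent to a least frequent ranking until the counts differ by at most one, and then use moves that preserve the weight. Every profile on this path is heavy, and each mover's old ranking is still held by another agent.

By Lemma 3, the outcome changes at a step of this path exactly when the other agents form a base in a pivotal layer and the mover reverses that layer's pair.

Finally, we record that
$$\binom{n-1}d2^{-d}\ge\frac{n-1}2\qquad\text{for }1\le d\le n/2+L.\tag{2}$$
The left side is log-concave in $d$, so it suffices to check the endpoints. Equality holds at $d=1$, and the left side is exponentially large at the other endpoint.

### A.4. Proof of Theorem 2

Let $f$ be anonymous and Pareto optimal, with $|M|\le V_n$. Define $B(P)$ and $X_a$ using $a=f(U)$. We show that $f$ is a status quo rule, which gives $|M|=V_n$ by Proposition 1.

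**Step 1: every heavy profile with $B(P)=\emptyset$ has outcome $a$.** Suppose that $\Lambda(a,y,s)$ is pivotal with $d=n-1-s\ge1$. By Lemma 4, $d\le n/2+L$.

Choose $z\notin\{a,y\}$. No base in which all agents prefer $z$ to $a$ is pivotal for $\{a,y\}$. Otherwise, a last agent ranking $z$ above $a$ above $y$ would obtain the dominated alternative $a$. By (2), the number of such bases in the layer is
$$\binom{n-1}d\left(\frac L6\right)^d\left(\frac L3\right)^{n-1-d}\ge\frac{n-1}2\left(\frac L3\right)^{n-1}.$$
This contradicts Lemma 3, since $|M|=O((L/3)^n)$.

So every pivotal layer has the form $\Lambda(a,y,n-1)$. If $B(P)=\emptyset$, no base along a balancing path from $P$ lies in such a layer, because each contains every ranking present in $P$. Hence $f(P)=f(U)=a$.

**Step 2: a departure from $a$ leads to a manipulable profile.** Suppose that $B(P_0)=\emptyset$, and that $P_0$ is manipulable or $f(P_0)\ne a$. We claim that some $t\ge0$ moves lead to a manipulable profile $P_t$ with
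$$B(P_t)=\emptyset,\qquad w(P_t)\ge(6/5)^t\,w(P_0).$$

Suppose that the current profile is not manipulable and has outcome $z\ne a$. It is not flat, by Step 1. Apply (∗) to the rankings that put $z$ above $a$. No ranking disappears, so $B$ stays empty.

The mover can still obtain $z$ by reporting his old ranking. So the new profile is manipulable or has an outcome other than $a$. The weights increase, so the process ends at a manipulable profile.

**Step 3: counting.** Let $P\in X_a\setminus M$. Some agent $i$ prefers some $y\in B(P)$ to $f(P)$. This follows from the definition of $X_a$ if $f(P)\in B(P)$. Otherwise $f(P)\ne a$ by Pareto optimality, and some agent ranks $a$, and hence all of $B(P)$, above $f(P)$.

Move $i$ to a ranking with $y$ first and $a$ second. The new profile $P'$ has $B(P')=\{y\}$. Its outcome $z$ differs from $y$ because $P\notin M$, and differs from $a$ by Pareto optimality. The new ranking is absent from $P$, since $|B(P)|\ge2$. So $w(P')\ge w(P)$.

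Next, move an agent with a most frequent ranking of $P'$ to a ranking with $z$ first and $a$ second. This ranking is absent from $P'$, so the resulting profile $P_0$ has
$$w(P_0)\ge(n/L)\,w(P).$$
The second mover is not $i$, so $B(P_0)=\emptyset$. Also, $P_0$ is manipulable or has outcome $z$. Step 2 leads from $P_0$ to a profile in $M\setminus X_a$, and Lemma 2 gives
$$|X_a\setminus M|\le\frac Cn\,|M\setminus X_a|.$$
Therefore
$$|M|-V_n\ge(1-C/n)\,|M\setminus X_a|.$$
Since $|M|\le V_n$, we conclude that $M\subseteq X_a$.

**Step 4: identifying the rule.** No profile with $B(P)=\emptyset$ is manipulable. By Step 2, all such profiles have outcome $a$.

Suppose that $B(P)\ne\emptyset$ and $z=f(P)\notin B(P)$. Then $z\ne a$, and some agent prefers $a$ to $z$. Move another agent to a ranking with $z$ first and $a$ second. The new profile has $B=\emptyset$, so its outcome is $a$. But the mover can obtain $z$ there by reporting his old ranking, a contradiction. Hence $f$ is a status quo rule. ∎

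### A.5. Proof of Theorem 3

Let $f$ be anonymous and unanimous, with $|M|\le W_n$. Since $\ell\le L/4$, we have $|M|=O(n(L/4)^n)$.

**Step 1: $f$ agrees with a quota rule on heavy profiles.** Suppose that $\Lambda(a,y,s)$ and $\Lambda(a,z,s')$ are pivotal, with $y\ne z$ and $d=s-s'\ge0$. By Lemma 4, $d\le n/2+L$.

Consider the bases in which $d$ agents rank $y$ above $a$ above $z$, another $s'$ agents rank both $y$ and $z$ above $a$, and the rest rank both below $a$. They lie in both layers. By (2), or directly if $d=0$, their number is at least
$$\binom{n-1}d\left(\frac L6\right)^d\left(\frac L3\right)^{n-1-d}\ge\left(\frac L3\right)^{n-1}.$$
No base is pivotal for two different pairs, so this contradicts Lemma 3.

There is thus at most one pivotal layer, $\Lambda(a,b,s)$. If there is none, choose any $b\ne a$ and put $s=n$. Let $g$ be the corresponding quota rule. By Lemma 4, $g(U)=a=f(U)$. Along a balancing path, $f$ and $g$ change in the same way at the same steps. So they agree on all heavy profiles.

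For $x\in\{a,b\}$, write $x'$ for the other member of the pair. Call $x$ **secure** if $g$ chooses $x$ whenever at most $2n/5+1$ agents prefer $x'$ to $x$. By Lemma 4, $a$ is secure.

**Step 2: a departure from $g$ leads to a manipulable profile.** Let $P$ be non-manipulable, with $g(P)=x$ secure and $f(P)=z\ne x$.

Call a move from $P$ **admissible** if it preserves the mover's comparison of $a$ and $b$ and, when $z\ne x'$, ends at a ranking with $z$ above $x$. An admissible move leaves $g$ unchanged. The new profile is manipulable or has an outcome other than $x$, for the following reasons.

- If the new ranking puts $z$ above $x$, the mover can obtain $z$ by reporting his old ranking.
- Otherwise $z=x'$, and the mover prefers $x$ to $z$ at $P$. The outcome $x$ would then make $P$ manipulable.

We claim that some move from $P$ has all of the following properties. It starts at a ranking held by at least three agents, it multiplies the weight by at least $6/5$, and it leaves $g$ unchanged. Moreover, the new profile is manipulable or has an outcome other than $x$.

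By Step 1, $P$ is not heavy, so it is not flat. Let $\beta n$ agents prefer $x'$ to $x$. If $\beta\le2/5$, apply (∗) to the rankings with $z$ above $x$. The value of $g$ is unchanged because $x$ is secure, and the first reason above applies.

Now let $\beta>2/5$, and suppose that no admissible move has the claimed properties. An agent who prefers $x'$ to $x$ has at least $L/3$ admissible destinations. Any other agent has at least $L/6$. So the counts in these two halves are at most
$$\frac65\cdot\frac{3\beta n}L+3\qquad\text{and}\qquad\frac65\cdot\frac{6(1-\beta)n}L+3,$$
respectively. By (1),
$$w(P)\ge e^{-2L}(n+1)^{-L}\left(\frac{5L}{6\,\varphi(\beta)}\right)^n,\qquad \varphi(\beta)=(3\beta)^\beta\bigl(6(1-\beta)\bigr)^{1-\beta}.$$
The function $\varphi$ is log-convex, with $\varphi(2/5)<3$ and $\varphi(1)=3$. Hence
$$w(P)\ge e^{-2L}(n+1)^{-L}(L/3.6)^n>n^2|M|.$$
So $P$ is heavy, a contradiction. This proves the claim. Repeating such moves increases the weight, so it leads to a manipulable profile.

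**Step 3: counting.** Let $X'$ be the set of $P\in X_g$ for which $g(P)$ is secure. Take $P\in X'\setminus M$, and put $x=g(P)$ and $z=f(P)$. All agents but one rank some $c\notin\{a,b\}$ first. The remaining agent prefers $c$ to $x$ and can obtain $c$ by unanimity. Since $P\notin M$, it follows that $z\ne x$.

Make an admissible move from a most frequent ranking to a ranking that does not put $c$ first. Such a destination exists:

- if $z=x'$, put first whichever of $a,b$ the mover prefers;
- if $z=c$, put an alternative outside $\{a,b,c\}$ first and $c$ second;
- otherwise, put $z$ first.

At most one agent already holds the destination ranking. So the weight is multiplied by at least $(n-1)/(2L)$. If the new profile is not manipulable, continue as in Step 2 until a manipulable profile is reached.

After the first move, at least two agents rank $c$ first and at least two do not. Each later move leaves at least two agents at its starting ranking, so both properties persist. The final profile is therefore outside $X_g$. Lemma 2 gives
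$$|X'\setminus M|\le\frac Cn\,|M\setminus X_g|\le|M\setminus X_g|,$$
and hence $|M|\ge|X'|$.

If $b$ is secure, then $X'=X_g$, and Proposition 1 gives $|M|\ge W_n$.

If $b$ is not secure, then $s\ge3n/5-1$. Among the bases in which everybody ranks a given $c\notin\{a,b\}$ first, all but an exponentially small fraction have fewer than $s$ agents preferring $b$ to $a$. On the line of each such base, $g$ always chooses $a$, and $L/2-\ell$ profiles belong to $X'$. Thus
$$|X'|\ge\bigl(1-o(1/n)\bigr)(m-2)\,n\,\ell^{\,n-1}\left(\frac L2-\ell\right)>W_n,$$
where the last inequality uses $p_n\ge1/n$. This contradicts $|M|\le W_n$. So $b$ is secure and $|M|=W_n$. ∎
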